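\documentclass{amsart}
\usepackage{amssymb}

\title[Lagrangian $3$-manifolds and one-sided tori]{On non-orientable Lagrangian $3$-manifolds and one-sided tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Rst}{\mathbb{R}^{6}_{\mathrm{st}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\begin{abstract}
We prove that a closed $3$-manifold with a Lagrangian immersion into the standard symplectic $6$-space has a monotone Lagrangian embedding of minimal Maslov number $1$ as soon as it contains a one-sided torus carrying a primitive homology class.
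Conversely, every closed non-orientable prime Lagrangian submanifold other than the twisted sphere bundle contains a $\pi_1$-injective singular torus with a loop of Maslov index $1$ and positive area.
For non-orientable prime manifolds, this solves the embedding problem up to finite covers, and solves it exactly for several large classes.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the question of which closed non-orientable $3$-manifolds occur as Lagrangian submanifolds of $\Rst=\C^3$.
For orientable prime manifolds the answer is due to K.~Fukaya~\cite{Fu06} and K.~Irie~\cite{Ir20}: exactly the products of the circle with a surface occur.
The recent extensions of their method by S.~Li~\cite{Li26a,Li26b} also assume orientability.
Without this assumption, C.~Viterbo and Y.~Eliashberg excluded hyperbolic manifolds~\cite{EGH00}, and F.~Mangolte and J.-Y.~Welschinger found restrictions on $\mathrm{Sol}$-manifolds~\cite{MW12}.
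M.~Damian showed that a \emph{monotone} aspherical Lagrangian submanifold has minimal Maslov number $1$ or $2$~\cite{Da12}, see also \cite{CM18}.

In the opposite direction, the theory of Lagrangian caps of Y.~Eliashberg and E.~Murphy~\cite{EM13} was used by T.~Ekholm, Y.~Eliashberg, E.~Murphy, and I.~Smith to embed manifolds with a non-separating sphere~\cite{EEMS13}.
T.~Yoshiyasu used it to embed, with minimal Maslov number $1$, every union $W\cup(S^1\times K_0)$, where $W$ is a compact orientable connected $3$-manifold bounded by a torus and $K_0$ is the Klein bottle with one hole~\cite{Yo19}.
We show that a single one-sided torus can do the work of $S^1\times K_0$, and we prove a converse.

Let us fix the terminology.
Put $\lambda=\frac12\sum(x_jdy_j-y_jdx_j)$.
A Lagrangian immersion $f\colon L\to\Rst$ has an \emph{action class} $[f^*\lambda]\in H^1(L;\R)$ and a Maslov class in $H^1(L;\Z)$.
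It is \emph{monotone} if the former is a positive multiple of the latter.
We call $\mu\in H^1(L;\Z)$ \emph{admissible} if it reduces to $w_1(L)$ modulo two.
Maslov classes are admissible.
Given an admissible class $\mu$ and a class $a\in H^1(L;\R)$, we call a loop $\gamma$, or its homotopy class, \emph{basic} if
\[
\mu(\gamma)=1\quad\text{and}\quad a(\gamma)>0.
\]
Our existence theorem reads as follows.

\begin{theorem}\label{Main}
Let $L$ be a closed connected $3$-manifold, $\mu$ an admissible class, and $a\in H^1(L;\R)$.
If some embedded torus in $L$ contains a basic loop, then there is a Lagrangian embedding $L\to\Rst$ with Maslov class $\mu$ and action class $a$.

In particular, suppose that $L$ has a Lagrangian immersion into $\Rst$ and contains a one-sided torus carrying a primitive element of $H_1(L;\Z)/\mathrm{Tors}$.
Then $L$ has a monotone Lagrangian embedding of minimal Maslov number $1$.
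\end{theorem}

\begin{remark}
Theorem~\ref{Main} contains \cite[Theorem 1.1]{Yo19}.
The manifold $W\cup(S^1\times K_0)$ maps to the Klein bottle, with $W$ going to the missing disk.
We take $\mu=a$ to be the pull-back of a generator of $H^1$, and use the torus lying over a one-sided simple curve in $K_0$.

For new examples, glue the product of $S^1$ and the M\"obius band to the exterior of a non-trivial knot in $S^3$, sending $S^1$ to the longitude and the boundary of the band to the meridian.
The result is aspherical, and $H_1\cong\Z$ is generated by the core of the band, so Theorem~\ref{Main} applies.
These manifolds are not covered by \cite{EEMS13}.
They are not covered by \cite{Yo19} either, where $H_1$ always surjects onto $\Z\oplus\Z/2$.
\end{remark}

The converse is a non-orientable counterpart of the Fukaya--Irie theorem.
It needs no monotonicity or curvature assumption.
We write $S^1\tilde\times S^2$ for the non-orientable sphere bundle over the circle, which is embedded as $\{e^{it}x\mid t\in\R,\ x\in S^2\subset\R^3\}$.

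\begin{theorem}\label{Converse}
Let $L$ be a closed non-orientable connected prime $3$-manifold other than $S^1\tilde\times S^2$.
For every Lagrangian embedding $L\to\Rst$, some subgroup $\Z^2\subset\pi_1(L)$ contains an element that is basic for its Maslov and action classes.
In particular, the minimal Maslov number is always $1$.
\end{theorem}

Together the two theorems give the following criteria.
The geometric decomposition is recalled in Section~\ref{hyp}.

\begin{theorem}\label{Class}
Let $L$ be as in Theorem~\ref{Converse}, $\mu$ an admissible class, and $a\in H^1(L;\R)$.
\begin{enumerate}
\item Some non-orientable connected finite cover of $L$ has a Lagrangian embedding into $\Rst$ realizing the pull-back of $(\mu,a)$ if and only if some subgroup $\Z^2\subset\pi_1(L)$ contains a basic element.
\item Suppose that $L$ is not geometric and that its Seifert pieces, if any, are orientable.
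Then $(\mu,a)$ is realized by a Lagrangian embedding of $L$ if and only if some embedded torus contains a basic loop.
\item If $L$ is modelled on $\HH^3$ or $\mathrm{Sol}$, it has no Lagrangian embedding.
If $L$ is flat, it has one.
If $L$ is modelled on $\HH^2\times\R$, suppose that the surface underlying its base orbifold $B$ is neither $\R P^2$ nor an orientable surface with exactly one boundary circle.
Then $L$ has a Lagrangian embedding if and only if the orbifold $B$ is non-orientable.
\end{enumerate}
\end{theorem}

The torus in Theorem~\ref{Main} is embedded, while the one given by Theorem~\ref{Converse} may be singular.
For this reason we do not obtain an exact criterion for the manifolds omitted from (2) and (3).
We prove no converse for non-prime manifolds.

The proof of Theorem~\ref{Main} follows the scheme of \cite{EEMS13,Yo19}, in which a local model is closed up by a cap.
However, a neighborhood of a one-sided torus cannot be a Lagrangian filling of a loose Legendrian torus, because such a filling would be exact.
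We use instead a model that is only asymptotic to a cone, and we deform the cap by a closed $1$-form to meet it.
Theorem~\ref{Converse} is proved by neck stretching, following \cite{EGH00,MW12,CM18}.
The main new ingredient is a Reeb flow adapted to the geometric decomposition, whose indices do not change under iteration up to a given period.
It allows us to treat multiple covers with classical transversality alone.

\section{Proof of Theorems}

\subsection{Construction of a local model}

Let $S^1=\R/2\pi\Z$, and let $N$ be the quotient of $\R\times S^1\times S^1$ by $(s,\theta,\varphi)\sim(-s,\theta+\pi,\varphi)$.
It is the product of an open M\"obius band and a circle, and $T=\{s=0\}$ is a one-sided torus.

\begin{prop}\label{model}
For $a_1>0$ and $a_2\in\R$, there is a continuous family of maps $F_\eps\colon N\to\C^3$, $\eps\geq0$, smooth away from $\{\eps=s=0\}$, such that
\begin{enumerate}
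\item for $\eps>0$, the map $F_\eps$ is a Lagrangian embedding with Maslov class $[d\theta/\pi]$, and $F_\eps^*\lambda=\eps(a_1d\theta+a_2d\varphi)$;
\item $F_0(T)=\{0\}$, and $F_0$ embeds $N\setminus T$ as the cone over a loose Legendrian torus in $S^5$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the maps to $\C^2$ given by
\[
m_\eps(s,\theta)=(ue^{2i\theta},se^{-i\theta}),\qquad u=\sqrt{s^2/2+\eps a_1}.
\]
For $\eps>0$ these are the embedded M\"obius bands of Y.-I.~Lee and M.-T.~Wang~\cite{LW09}, and $m_0$ is a Schoen--Wolfson cone~\cite{SW01}.
We have
\[
m_\eps^*\lambda=\eps a_1d\theta,\qquad
\det\nolimits_\C(\partial_sm_\eps,\partial_\theta m_\eps)=-i\Bigl(2u+\frac{s^2}{2u}\Bigr)e^{i\theta}.
\]
So $m_\eps$ is Lagrangian with Maslov class $[d\theta/\pi]$.
The link $K\subset S^3$ of $m_0$ is a Legendrian $(2,-1)$-torus knot, hence an unknot.
The Maslov index of the cone along $K$ is $2$, so $K$ has rotation number $\pm1$.
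Every Legendrian unknot is obtained from the standard one, which has rotation number $0$, by stabilizations~\cite{EF09}.
Thus $K$ is stabilized.

We now spin, as in \cite{Yo19}.
Put $o=(0,1)\in S^3$.
Since $S^3\setminus\{o\}$ is contactomorphic to $J^1\R$, the set $E=\C^2\setminus\R_{\geq0}\,o$ has coordinates $(t,x,y,z)\in\R^4$ in which $\lambda=e^t(dz-ydx)$.
On $E\times T^*S^1$ we have
\[
\lambda+Pd\varphi=e^t(dz-ydx-y'd\varphi),\qquad y'=-e^{-t}P,
\]
so this product is the symplectization of $J^1(\R\times S^1)$.
An open embedding $\R\times S^1\subset\R^2$ induces contact embeddings $J^1(\R\times S^1)\subset J^1\R^2\subset S^5$.
We obtain an embedding $\Psi\colon E\times T^*S^1\to\C^3\setminus\{0\}$ with
\[
\Psi^*\lambda=\lambda+Pd\varphi,\qquad \Psi(\kappa\zeta,\varphi,\kappa^2P)=\kappa\Psi(\zeta,\varphi,P)\quad(\kappa>0).
\]
Define $F_\eps=\Psi(m_\eps,\varphi,\eps a_2)$ away from $\{\eps=s=0\}$, and put $F_0(T)=\{0\}$.
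The points $\zeta=m_\eps(s,\theta)$ satisfy $|\zeta_1|^2\geq|\zeta|^2/3$ and $\eps a_1\leq|\zeta|^2$.
By homogeneity and compactness, $|F_\eps|$ is at most a constant times $|m_\eps|$.
This proves continuity.

The Lagrangian distribution spanned by $\partial_t,\partial_y,\partial_{y'}$ extends over the contractible symplectization of $J^1\R^2$, so we may use it to compute Maslov classes.
It is the product of a distribution on the contractible set $E$ and the fibers of $T^*S^1$.
Hence $F_\eps$ has the same Maslov class as $m_\eps$, and (1) follows.

The link of $F_0$ is the product of $K$ and the zero section in $J^1\R\times T^*S^1$.
The product of a box around a zigzag of $K$ and a sufficiently tall rectangle in $T^*S^1$ is a loose chart in the sense of \cite{Mu12}, compare \cite{DG14}.
This proves (2).
\end{proof}

\subsection{Construction of an embedding with prescribed classes}

We use the following case of \cite[Theorem 2.3]{EM13}, which does not assume orientability.

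\begin{theorem}[Eliashberg--Murphy]\label{caps}
Let $f$ be a proper exact self-transverse Lagrangian immersion of a connected $3$-manifold into $\C^3\setminus\{0\}$ with bounded image.
Suppose that near the origin $f$ is the embedded cone over a connected loose Legendrian surface, and that $f$ has an even number of double points.
Then a compactly supported Hamiltonian regular homotopy joins $f$ to an exact Lagrangian embedding.
\end{theorem}

The infinite Gromov width condition of \cite{EM13} holds here because the image is bounded.

Let $T\subset L$ be an embedded torus containing a basic loop $\gamma$.
Complete $[\gamma]$ to a basis of $H_1(T;\Z)$ by a class on which $\mu$ vanishes.
The normal bundle of $T$ has first Stiefel--Whitney class $\mu|_T$ modulo two.
We can therefore identify a tubular neighborhood of $T$ with $N$ so that
\[
\mu|_N=[d\theta/\pi],\qquad a|_N=[a_1d\theta+a_2d\varphi],\qquad a_1>0.
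\]
Let $F_\eps$ be given by Proposition~\ref{model} for these constants.

\begin{lemma}\label{cap}
There is an exact Lagrangian embedding $f\colon L\setminus T\to\C^3\setminus\{0\}$ with Maslov class $\mu|_{L\setminus T}$ that agrees with $F_0$ near $T$.
\end{lemma}

\begin{proof}
The class $c_1(TL\otimes\C)$ is the integral Bockstein of $w_1(L)$, which vanishes because $\mu$ is admissible.
Since $\dim L=3$, the bundle $TL\otimes\C$ is trivial.
Multiplying a trivialization by $\mathrm{diag}(g,1,1)$, where $g\colon L\to\mathrm{U}(1)$, adds $2[g]$ to its Maslov class.
So there is a trivialization with Maslov class $\mu$.

The space $N\setminus T$ is homotopy equivalent to a torus, and $\mathrm{SU}(3)$ is $2$-connected.
Hence trivializations over $N\setminus T$ are determined up to homotopy by their Maslov classes.
It follows that $dF_0$ extends from a punctured neighborhood of $T$ to a Lagrangian monomorphism over $L\setminus T$ with Maslov class $\mu$.
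The map $F_0$ itself extends to a map $L\setminus T\to\C^3\setminus\{0\}$.
The relative $h$-principle for Legendrian immersions~\cite[Chapter 16]{EM02}, applied in $(\C^3\setminus\{0\})\times\R$, now gives an exact Lagrangian immersion $f$ with the required end and Maslov class.
We may assume that it is self-transverse.

If the number of double points is odd, we correct it by the device of \cite{Yo19}.
There is a self-transverse Lagrangian immersion $S^3\to\C^3$ with two double points \cite[Section 1]{EEMS13}.
Place a small copy away from the origin so that it meets $f$ generically in a non-empty set.
The number of these intersections is even, since the sphere is null-homologous.
Lagrangian surgery~\cite{Po91} at one of them gives an immersion of $(L\setminus T)\#S^3\cong L\setminus T$ with an even number of double points.
Loops can be pushed off the ball in which the immersion has changed, so exactness and the Maslov class are preserved.
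Finally $L\setminus T$ is connected, and Theorem~\ref{caps} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $f$ be as in Lemma~\ref{cap}, with $f=F_0$ on $\{0<|s|\leq5s_0\}$, and put $f(T)=\{0\}$.
Choose a Weinstein neighborhood of $f(L\setminus\{|s|<s_0\})$.
Since $f$ is exact, the graph of a small closed $1$-form $\eta$ in this neighborhood has action class $[\eta]$.

On $\{s_0\leq|s|\leq5s_0\}$ the maps $F_\eps$ converge smoothly to $f$.
Over the collar $C=\{2s_0\leq|s|\leq4s_0\}$ their images are therefore graphs of closed forms $\eta_\eps\to0$, and $[\eta_\eps]=\eps a|_C$.
Represent $a$ by a closed form $\eta$ on $L$, and write $\eta_\eps=\eps\eta+dk_\eps$ on $C$ with $k_\eps\to0$.
Cut off $k_\eps$ so that it is unchanged for $|s|\leq3s_0$ and vanishes near $|s|=4s_0$.
The inner part of $F_\eps$ and the graph of $\eps\eta+dk_\eps$ over $L\setminus\{|s|<2s_0\}$ then fit together.
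After a reparameterization tending to the identity, they define Lagrangian immersions $f_\eps\colon L\to\C^3$ with the following properties: $f_\eps=F_\eps$ on $\{|s|\leq s_0\}$, and $f_\eps\to f$ uniformly on $L$ and smoothly on compact subsets of $L\setminus T$.

Suppose that $f_\eps(x_\eps)=f_\eps(y_\eps)$ with $x_\eps\neq y_\eps$ along a sequence $\eps\to0$.
The limits $x,y$ of a subsequence satisfy $f(x)=f(y)$, so either $x=y\notin T$ or $x,y\in T$.
The first case contradicts smooth convergence to an immersion, and the second contradicts the injectivity of $F_\eps$.
Thus $f_\eps$ is an embedding for small $\eps$.

Its Maslov and action classes agree with $\mu$ and $\eps a$ on both sides of the torus $\{|s|=3s_0\}$.
This torus is connected, so they agree on $L$ by the Mayer--Vietoris sequence.
Hence $\eps^{-1/2}f_\eps$ is the required embedding.

For the last assertion, let $\mu_0$ be an admissible class, and choose $\nu\in H^1(L;\Z)$ with value $1$ on the given primitive element.
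In a suitable basis, $\nu|_T=(1,0)$ and $\mu_0|_T=(p,q)$.
Since $T$ is one-sided, $p$ and $q$ are not both even.
Choose $k$ with $p+2k\in\{1,2\}$.
Then $\mu=\mu_0+2k\nu$ is admissible and primitive on $T$, and we apply the first assertion with $a=\mu$.
\end{proof}

\subsection{Construction of a Reeb flow}\label{hyp}

From now on, $L$ is as in Theorem~\ref{Converse} and has an admissible class.
An orientation-reversing loop then has infinite order in homology, so $L$ contains no two-sided projective plane.
Hence $L$ is $P^2$-irreducible with $b_1>0$, and so it is Haken and aspherical.

By Thurston's geometrization theorem, see \cite{Sc83,Bon02}, there are two possibilities.
Either $L$ is \emph{geometric}, and modelled on $\HH^3$, $\mathbb{E}^3$, $\HH^2\times\R$, or $\mathrm{Sol}$.
Or there is a non-empty minimal union $\cS$ of disjoint $\pi_1$-injective tori and Klein bottles, possibly one-sided, such that each component of $L\setminus\cS$ has a complete structure of finite volume modelled on $\HH^3$ or $\HH^2\times\R$.
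These components are the \emph{hyperbolic pieces} and the \emph{Seifert pieces}.

A manifold of finite volume modelled on $\HH^2\times\R$ is Seifert fibered over a hyperbolic orbifold $B$, whose singular set consists of cone points and mirror lines without corners.
If both sides of a component of $\cS$ lie in Seifert pieces, then the two fibers are not parallel, by minimality.

\begin{definition}
Let $Y\subset T^*L$ be a fiberwise star-shaped hypersurface, with the restriction of the Liouville form as contact form.
For a non-degenerate closed Reeb orbit $\gamma$, we denote by $i(\gamma)$ its Conley--Zehnder index minus the Maslov index of the vertical Lagrangian distribution along $\gamma$, both computed in the same trivialization.
\end{definition}

This integer does not depend on the trivialization.
For a unit cotangent bundle, it is the Morse index of the corresponding geodesic \cite{Vi90}, \cite[Lemma 2.1]{CM18}.
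By the class of an orbit we mean the class of its projection in $\pi_1(L)$, up to conjugacy.

\begin{prop}\label{flow}
Suppose that $L$ is not modelled on $\mathrm{Sol}$.
There is a compact subset of $T^*L$ that contains, for every $\ell>0$, a fiberwise star-shaped hypersurface with non-degenerate Reeb flow whose closed orbits $\gamma$ of period at most $\ell$ satisfy the following.
\begin{enumerate}
\item $i(\gamma)\in\{0,1,2\}$, and the underlying simple orbit has the same index.
\item If $i(\gamma)=1$, the class of $\gamma$ lies in a subgroup $\Z^2$.
If $L$ is not geometric, this subgroup is carried by a Seifert piece or by a component of $\cS$.
\item If $i(\gamma)=2$, then either $L$ is flat and the class of $\gamma$ is a translation, or $L$ is modelled on $\HH^2\times\R$ and the class of $\gamma$ is a power of the regular fiber.
\end{enumerate}
\end{prop}

It is essential that the compact set does not depend on $\ell$.
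We will make a few successive small perturbations, each of which slightly lowers the period bound.
Since $\ell$ is arbitrary, we do not record this loss.

For a unit speed geodesic $\gamma$, we write
\[
I(V)=\int|\nabla V|^2-\langle R(V,\dot\gamma)\dot\gamma,V\rangle
\]
for the index form on normal vector fields.
We need the standard Morse--Bott perturbation lemma, see \cite[Section 2.2]{Bou02}.

\begin{lemma}\label{MB}
Suppose that the index form of a closed geodesic $\gamma$ is non-negative, and that its kernel is the tangent space of a manifold $\mathcal F$ of closed geodesics through $\gamma$.
Dilate the unit cotangent bundle by a factor $1+\eps G+O(\eps^2)$, and let $\bar G\colon\mathcal F\to\R$ be the integral of the function $G$ along the orbits.
Let $\eps>0$ be small.
If $\gamma$ is a regular point of $\bar G$, there is no closed orbit near $\gamma$.
If $\gamma$ is a non-degenerate critical point, there is exactly one; it is non-degenerate, and its index is the Morse index of $\bar G$ at $\gamma$.
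\end{lemma}

Following \cite{Ma89}, we call a function on an orbifold \emph{special} if it is Morse in every uniformizing chart and its Hessian at each critical point is positive definite normal to the stratum of that point.
Our orbifolds will have dimension at most two and cyclic isotropy.
Special functions are then obtained by putting minima at isolated singular points, making the function increase away from the mirrors, and extending generically.
The index of a special function is unchanged by restriction to the fixed set of any subgroup of the isotropy group.
This will give property (1).

\medskip

Suppose that $L$ is not geometric.
We define metrics $g_\delta$ that shrink $\cS$ and the Seifert fibers.
The treatment of the cusps is that of B.~Leeb~\cite{Le95}.
Shrinking fibers in order to control the indices of short geodesics was used for $\mathrm{Sol}$ in \cite{MW12}.

Write a neighborhood of a component $S$ of $\cS$ as $([-3,3]\times\R^2)/\pi_1(S)$, with coordinates $(r,x_1,x_2)$.
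The group acts by signs on $r$ and by isometries of $dx_1^2+dx_2^2$.
We choose the flat metric so that, if the side $r<0$ (resp.~$r>0$) lies in a Seifert piece, its fibers are parallel to $\partial_{x_1}$ (resp.~$\partial_{x_2}$) and the regular ones have length $1$.
This is possible because the fibers on the two sides are not parallel and are permuted up to sign by $\pi_1(S)$.

In a cusp of a hyperbolic piece, the metric has the form $dt^2+e^{-2t}h$ with $h$ flat.
Deforming $h$ to $dx_1^2+dx_2^2$ slowly enough in $t$ keeps the curvature negative.
After truncating the cusps, we get a negatively curved metric on the piece that equals
\[
dr^2+c^2e^{2|r|}(dx_1^2+dx_2^2)\quad\text{for }0<|r|\leq3,
\]
with a small constant $c>0$.
Likewise, we truncate the cusps of the base $B$ of each Seifert piece, so that its hyperbolic metric is $dr^2+c^2e^{2|r|}dx_2^2$ on a side $r<0$, and symmetrically on a side $r>0$.

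Let $X$ generate the local circle action on a Seifert piece, with period $1$ on regular fibers.
It is defined up to sign.
Choose an invariant connection form $\Theta$, defined up to the same sign, with $\Theta(X)=1$ and equal to $\pm dx_1$ (resp.~$\pm dx_2$) in the ends.
Its curvature is a twisted $2$-form with compact support in the complement of the ends of $B$.
This complement is connected, so after changing $\Theta$ there we may assume that $d\Theta$ is supported over a disk $D$ of small radius $\rho$.
We take $\rho$ so small that the concentric disks $2D$ and $3D$ are embedded and avoid the ends and the singular set.

For $0<\delta<c$, choose a function $\psi$ on $[0,3]$ such that
\begin{enumerate}
\item[$\bullet$] $\psi(r)=\delta+e^{-1/r}$ near $0$ and $\psi(r)=ce^r$ on $[2,3]$;
\item[$\bullet$] $\psi'>0$ and $\psi''>0$ on $(0,3]$.
\end{enumerate}
It exists because $0<\psi(2)-\psi(0)<2\psi'(2)$.
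Replace $ce^{|r|}$ by $\psi(|r|)$ in the above metrics.
They remain negatively curved for $r\neq0$.
This defines $g_\delta$ on the hyperbolic pieces, and a metric $g_B$ on each base.
On the Seifert pieces put
\[
g_\delta=g_B+\delta^2\Theta^2.
\]
All these metrics agree with $dr^2+\delta^2(dx_1^2+dx_2^2)$ to infinite order along $\cS$.
So $g_\delta$ is smooth, and $\cS$ is totally geodesic.
Since $\psi\leq ce^3$, all the $g_\delta$ are bounded above by one fixed metric.
Their unit cotangent bundles therefore lie in one compact set.

\begin{lemma}\label{geod}
Given $\ell$, for small $\delta$ every closed geodesic $\gamma$ of $g_\delta$ of length at most $\ell$ is of one of the following types.
\begin{enumerate}
\item[(a)] It lies in $\cS$.
\item[(b)] It covers a fiber of a Seifert piece, $I\geq0$, and the kernel of $I$ is the tangent space of the family of nearby closed geodesics that cover fibers.
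\item[(c)] It lies in a Seifert piece, its class and the regular fiber generate a subgroup $\Z^2$, $I\geq0$, and the kernel of $I$ is spanned by the normal part $X^\perp\neq0$ of $X$.
\item[(d)] The form $I$ is positive definite.
\end{enumerate}
\end{lemma}

\begin{proof}
In a Seifert piece, $X$ is a Killing field of constant length.
The fibers are therefore geodesics.
A unit speed geodesic projects to a curve $x$ in $B$ of constant speed that satisfies
\begin{equation}\label{magnetic}
|\nabla_t\dot x|\leq C_0\delta|\dot x|,\qquad \nabla_t\dot x=0\ \text{ outside }D,
\end{equation}
where $C_0=\max|d\Theta|$.

First let $\gamma$ cover a fiber.
In an invariant horizontal frame,
\[
I(\xi)=\int|\dot\xi|^2\pm\delta\,d\Theta(\xi,\dot\xi).
\]
The second term occurs only over $D$, where the holonomy of the fibration is trivial.
If $C_0\delta\ell<2\pi$, Wirtinger's inequality shows that $I\geq0$, and that the kernel consists of the constant fields invariant under the holonomy.
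This is type (b).

Now suppose that $\gamma$ neither covers a fiber nor lies in $\cS$.
Then it is nowhere tangent to a fiber and is transverse to $\cS$.
It does not lie entirely over $2D$.
Otherwise, by \eqref{magnetic}, its projection would be a closed regular curve in $\HH^2$ of total absolute curvature less than $2\pi$.

We claim the following for small $\delta$.
On each component of the intersection of $\gamma$ with a Seifert piece, $I(V)\geq0$ for all normal fields $V$, without boundary conditions, and equality holds only if $V$ is locally a constant multiple of $X^\perp$.

To see this, cut out those maximal subarcs over the interior of $2D$ whose projections meet $D$.
Along the remaining subarcs, the metric is locally the product of a negatively curved surface and a line.
There the integrand of $I$ is non-negative, and it vanishes identically only for constant multiples of $X^\perp$.

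A subarc that was cut out has length in $[\rho,\ell]$ and horizontal speed at least $\rho/\ell$.
Lift it to $3D\times\R$, with the fibers parameterized by arc length.
As $\delta\to0$ the lifted metric converges smoothly to the product metric.
So any sequence of such subarcs with $\delta\to0$ subconverges, up to vertical translation, to a non-vertical geodesic arc of the product.
The index form of the limit has first Neumann eigenvalue $0$ and positive second eigenvalue.
Hence the second eigenvalue is positive for all our subarcs once $\delta$ is small.
On the other hand, $X^\perp$ is a Jacobi field, and it is parallel near the endpoints.
Thus $0$ is still a Neumann eigenvalue.
It must be the first one, and it is simple.
This proves the claim.

In a hyperbolic piece, $I$ is positive definite on every arc.
Thus $I\geq0$ on $\gamma$.
Suppose that $I(V)=0$ and that $\gamma$ crosses $\cS$.
Then $V$ vanishes at each crossing.
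This is clear if one side is hyperbolic.
If both sides are Seifert, it follows from the linear independence of $\partial_{x_1}$, $\partial_{x_2}$, and $\dot\gamma$.
By the claim $V=0$, and $\gamma$ is of type (d).
It is also of type (d) if it lies in a hyperbolic piece, or if it lies in a Seifert piece and reverses $X$.

In the remaining case, $\gamma$ lies in a Seifert piece and its class commutes with the regular fiber.
To obtain (c), it remains to show that its image in the orbifold group of $B$ has infinite order.
If not, an iterate of $x$ lifts to a closed curve in the universal cover of $B$, which is negatively curved with geodesic boundary.
At a point of this curve farthest from a fixed origin, its geodesic curvature is at least that of the distance circle, which is positive.
So this point lies over $D$.
There the distance circle has curvature at least $\tanh\rho$ by Riccati comparison, since $2D$ has curvature $-1$.
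As $x$ meets $D$ and leaves $2D$, we have $|\dot x|\geq\rho/\ell$.
By \eqref{magnetic}, its geodesic curvature is at most $C_0\delta\ell/\rho$.
This is a contradiction for small $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{flow}]
First suppose that $L$ is not geometric, and fix $\delta$ as in Lemma~\ref{geod}.
On the base of each Seifert piece, choose a special function $\chi$ that equals $e^{-|r|}$ for $|r|\leq1$, has no critical point of index $2$, and has no critical point of index $1$ on a non-closed mirror line.
To construct it, start from a minimum at one regular point, at each cone point, and on each non-closed mirror line, and from a minimum and a saddle on each mirror circle.
The complement of small neighborhoods of these points and circles is a connected surface cobordism with non-empty upper and lower boundary.
It can therefore be built from $1$-handles alone.

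Let $p_1,p_2,p_r$ be the momenta dual to $x_1,x_2,r$.
We define a fiberwise quadratic function $Q$ on $T^*L$.
Near a component of $\cS$, for $|r|\leq1$, put
\[
Q=e^rp_1^2+e^{-r}p_2^2
\]
if at least one side is Seifert, and $Q=(p_1^2+p_2^2)\cosh r$ otherwise.
These expressions are invariant under $\pi_1(S)$.
On a Seifert side, extend the term containing the fiber momentum over the piece as $\chi\,p(X)^2$.
Cut off all other terms by functions of $|r|$.
Let $g'$ be the metric with cometric $|p|^2_{g_\delta}-\eps Q$.
The field $X$ is still Killing for $g'$.

For small $\eps>0$, each closed $g'$-geodesic $\gamma$ of length at most $\ell$ is close to a closed $g_\delta$-geodesic.
We go through the four types.

Near type (d), $\gamma$ is non-degenerate of index $0$.

Near type (c), the sum of the index and the nullity is at most $1$, and $X^\perp$ is a periodic Jacobi field.
So $\gamma$ has index $0$ and nullity $1$, and the flow of $X$ moves it in a closed family.

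Near type (b), we apply Lemma~\ref{MB} with $G=Q/2$.
It shows that $\gamma$ covers the fiber over a critical point of $\chi$, is non-degenerate, and has the index of that point, whatever its multiplicity.
This index is at most $1$.
If it is $1$, the fiber is regular or lies over a mirror circle.
Its class then lies in a subgroup $\Z^2$ of the group of the piece: a peripheral one in the first case, and one carried by the torus or Klein bottle over the mirror circle in the second.

Near type (a), the Hamiltonian is $\frac12(p_r^2+b_1(r)p_1^2+b_2(r)p_2^2)$.
Near $0$ we have $\psi\psi''\geq3\psi'^2$, that is, $(\psi^{-2})''\leq0$.
Hence $b_1''<0$ and $b_2''<0$ on a neighborhood of $r=0$ independent of $\eps$.
In the universal cover $p_1$ and $p_2$ are constant, they are not both zero, and
\[
\ddot r=-U'(r),\qquad U=\tfrac12(b_1p_1^2+b_2p_2^2).
\]
Since $U$ is strictly concave, the periodic function $r$ is constant.
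The second variation of the energy in a direction $(\xi_0,\xi_1,\xi_2)$ is
\[
\int\dot\xi_0^2-U''\xi_0^2+\sum_{j=1}^2b_j^{-1}(\dot\xi_j-b_j'p_j\xi_0)^2.
\]
It is non-negative, and vanishes only if $\xi_0=0$ and $\xi_1,\xi_2$ are constant.
So $\gamma$ has index $0$ and nullity at most $1$.
If the nullity is $1$, then the class of $\gamma$ lies in the translation subgroup $\Z^2$ of $\pi_1(S)$, and $\gamma$ moves in a closed family of parallel lines.

By compactness, the degenerate orbits of $g'$ of period at most $\ell$ thus fill finitely many disjoint closed surfaces $Z$ in the unit cotangent bundle.
They satisfy the hypothesis of Lemma~\ref{MB}.
The orbit space of each $Z$ is a closed $1$-orbifold.
Choose a function $G$ that induces a special function on each of these orbit spaces, and apply Lemma~\ref{MB}.
Each new orbit has the index of the corresponding critical point, whatever its multiplicity.
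This index is at most $1$, and it equals $1$ only on a regular orbit, whose class lies in a subgroup $\Z^2$ as shown above.
The orbits outside the surfaces $Z$ persist with their indices.
Properties (1)--(3) follow.

If $L$ is modelled on $\HH^3$, $\mathbb{E}^3$, or $\HH^2\times\R$, we start from the model metric.
Then $I\geq0$, and its kernel consists of the periodic parallel normal fields that span flat planes with $\dot\gamma$.
The hypothesis of Lemma~\ref{MB} always holds.
In the flat case, the non-isolated orbits fill the closed manifolds $Z$ of covectors parallel to a rational direction.
For $\HH^2\times\R$, they fill the manifold of vertical unit covectors, and the surfaces swept out by non-vertical closed orbits under the flow of $X$.
Only finitely many of these disjoint manifolds contain an orbit of period at most $\ell$.
We perturb by special functions on their orbit spaces as before, which gives (1).

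The index of a new orbit is at most the nullity of the old one.
In the flat case, nullity $1$ means that the class is a glide reflection, and nullity $2$ that it is a translation.
A glide reflection and the lattice translations parallel to its plane generate a subgroup $\Z^2$.
For $\HH^2\times\R$, nullity $2$ occurs only for powers of the regular fiber.
Nullity $1$ occurs only for fibers over mirror circles, and for non-vertical geodesics whose class commutes with the regular fiber.
All these classes lie in subgroups $\Z^2$.
This gives (2) and (3).

In all cases, a last generic perturbation makes the longer orbits non-degenerate as well.
\end{proof}

\subsection{Construction of a basic loop}

\begin{proof}[Proof of Theorem~\ref{Converse}]
A large ball containing $L$ embeds symplectically into a product $M=S^2\times T^4$ with large factors, away from $H=\{\infty\}\times T^4$.
Let $A=[S^2\times\{\mathrm{pt}\}]$.
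It generates $\pi_2(M)$, and $c_1(A)=2$.
For every compatible almost complex structure, a holomorphic sphere of class $A$ passes through every point of $M$~\cite{Gr85}.

Suppose first that $L$ is not modelled on $\mathrm{Sol}$.
Shrink the compact set of Proposition~\ref{flow} into a Weinstein neighborhood of $L$, and then choose $\ell$ large.
We obtain a hypersurface $Y$, bounding a neighborhood $\Omega$ of $L$, for which properties (1)--(3) hold up to period $\omega(A)$.

If $L$ is modelled on $\mathrm{Sol}$, it is a torus bundle with hyperbolic monodromy, see \cite[Section 1]{MW12}.
Use the metric $dz^2+e^{2z}dx^2+e^{-2z}dy^2$.
Along a geodesic in the universal cover, the momenta $p_x$ and $p_y$ are constant.
So $x$ and $y$ are monotone, and no closed geodesic of $L$ is contractible.
If a closed geodesic is non-zero in $H_1(L;\R)$, then $(p_x,p_y)$ is fixed by a non-zero power of the monodromy, and hence vanishes.
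The geodesic is then tangent to $\partial_z$.
All planes containing $\partial_z$ have curvature $-1$, so it is non-degenerate of index $0$.
In this case we let $Y$ be a small non-degenerate perturbation of a small cotangent sphere bundle.
Its orbits of period at most $\omega(A)$ are not contractible in $L$, and have index $0$ unless they vanish in $H_1(L;\R)$.

We use the standard facts on punctured holomorphic curves~\cite[Lectures 6--8]{We16}: each non-constant curve covers a simple one, and simple curves are regular for generic almost complex structures.
Choose a generic cylindrical structure on $\R\times Y$.
Extend it generically to $T^*L$, keeping it cylindrical outside $\Omega$.
Extend it also to $M\setminus L$, keeping it cylindrical on $\Omega\setminus L$ and split near $H$, and generic elsewhere.
Every punctured curve in $M\setminus L$ passes through the last region.
Thus all simple punctured curves in the three manifolds are regular.

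In dimension six, the Euler characteristic drops out of the index formula.
For a curve $v$ with positive ends $\gamma^+$ and negative ends $\gamma^-$, we get
\begin{equation}\label{index}
\ind v=
\begin{cases}
\sum i(\gamma^+)&\text{in }T^*L,\\
\sum i(\gamma^+)-\sum i(\gamma^-)&\text{in }\R\times Y,\\
\mu(v)-\sum i(\gamma^-)&\text{in }M\setminus L.
\end{cases}
\end{equation}
Here $\mu(v)$ is the Maslov index of the class in $H_2(M,L)$ obtained by compactifying $v$.
These indices are non-negative for simple curves.
Simple curves of index at most $3$ in $T^*L$ sweep out countably many images of manifolds of dimension at most $5$.
Fix a point $q\in\mathrm{Int}\,\Omega$ that lies on none of them.

Stretch the neck along $Y$.
By the compactness theorem~\cite{BEHWZ03}, spheres of class $A$ with a marked point at $q$ subconverge to a holomorphic building whose dual graph is a tree.
Its top level lies in $M\setminus L$, its middle levels in $\R\times Y$, and its bottom level in $T^*L$.
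The non-constant top components have positive areas, with sum $\omega(A)$.
By Stokes' theorem on $\Omega\setminus L$, the area of such a component is at least the total period of its ends.
The total period does not increase from one level to the next one below.
So every orbit in the building has period at most $\omega(A)$.

The building has no nodes.
A node would divide it into two parts whose areas are non-negative multiples of $\omega(A)$.
One part would then be constant, which contradicts stability because there is only one marked point.
In particular, all components are non-constant and punctured.

Let $u$ be the bottom component through $q$, and let $\gamma_0,\dots,\gamma_k$ be its ends.
By the choice of $q$, the simple curve underlying $u$ has index at least $4$.
Removing $u$ from the tree leaves subtrees $\Delta_0,\dots,\Delta_k$.
After projecting the lower levels to $L$, we regard $\Delta_j$ as a disk in $M$ whose boundary $\beta_j\subset L$ is the reversed projection of $\gamma_j$.
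Every component below the top level has a positive end.
So each $\Delta_j$ contains a top component, and has positive area.

By positivity of intersections, exactly one of these disks meets $H$, say $\Delta_0$.
Since $\pi_2(M\setminus H)=0$, the others are homotopic relative to their boundaries to disks in the ball.
Writing $m_j$ for the Maslov index of $\Delta_j$, we have
\begin{equation}\label{disks}
\sum_{j=0}^km_j=4,\qquad \mu(\beta_j)=m_j\ \text{ and }\ a(\beta_j)>0\quad\text{for }j\geq1.
\end{equation}

In the $\mathrm{Sol}$ case, $k\geq1$ because $\gamma_0$ is not contractible.
The curve $u$ shows that $\sum_{j=0}^ka(\beta_j)=0$, so $a(\beta_0)<0$.
Thus all the $\gamma_j$ are non-zero in $H_1(L;\R)$, and so are the ends of the simple curve underlying $u$.
By \eqref{index} that curve has index $0$, a contradiction.
Hence this case does not occur.

In the other cases we use property (1) of Proposition~\ref{flow}.
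Each end of a curve has the same index as the end of the simple curve that it covers, and all these indices are non-negative.
Applying \eqref{index} to the underlying simple curves, we find that
\begin{enumerate}
\item[$\bullet$] $\sum_{j=0}^ki(\gamma_j)\geq4$;
\item[$\bullet$] for a middle component, the sum of $i$ over the positive ends is at least the value of $i$ on any one negative end;
\item[$\bullet$] the Maslov index of a top component is non-negative, and is at least the value of $i$ on any one of its ends.
\end{enumerate}
Consider the top components that can be reached from a given orbit of the building by moving only upward.
Since the graph is a tree, different positive ends of a component lead to disjoint sets of top components.
By induction from the top level downward, the Maslov indices of the components reached add up to at least the index of the given orbit.
The other top components have non-negative Maslov index.
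Hence $m_j\geq i(\gamma_j)$ for all $j$.

Comparison with \eqref{disks} gives $m_j=i(\gamma_j)$ for all $j$.
These numbers are at most $2$ and have sum $4$.
So for some $j\geq1$, the loop $\beta=\beta_j$ satisfies
\[
\mu(\beta)=i(\gamma_j)\in\{1,2\},\qquad a(\beta)>0.
\]
If $\mu(\beta)=1$, then $\beta$ is basic, and property (2) finishes the proof.

If $\mu(\beta)=2$, we use property (3).
In the flat case, take an orientation-reversing element $\sigma\in\pi_1(L)$.
It is a glide reflection.
Let $\Gamma\cong\Z^2$ be generated by $\sigma$ and the lattice translations parallel to its plane.
Then $\Gamma$ contains $\beta\sigma\beta\sigma^{-1}$.
In the case of $\HH^2\times\R$, the class $\mu$ is non-zero on the regular fiber, so the fiber is central.
The orbifold group of the base then contains orientation-reversing elements.
It contains a glide reflection, because a reflection can be composed with a translation along its closed mirror.
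Let $\sigma$ be a lift of a glide reflection, and put $\Gamma=\langle\sigma,\beta\rangle\cong\Z^2$.

In both cases, $\Gamma$ contains an element on which $\mu$ is odd, and an element with $\mu\in\{2,4\}$ and $a>0$.
So $\mu(\Gamma)=\Z$.
If $a$ vanishes on the kernel of $\mu|_\Gamma$, then $a|_\Gamma$ is a positive multiple of $\mu|_\Gamma$, and any element with $\mu=1$ is basic.
Otherwise, such an element becomes basic after adding a suitable element of the kernel.
\end{proof}

\subsection{Criteria for the existence of an embedding}

\begin{proof}[Proof of Theorem~\ref{Class}]
(1) A finite cover of $L$ is aspherical, so the condition is necessary by Theorem~\ref{Converse}.
Conversely, let $\Gamma\cong\Z^2$ contain a basic element.
The cover of $L$ with group $\Gamma$ has a compact core, which may be taken to be an interval bundle over the torus \cite[Chapters 8 and 10]{He76}.
Abelian subgroups of Haken $3$-manifold groups are separable~\cite{Ha01}.
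Applying this in the orientation cover, we see that $\Gamma$ is a union of two closed sets for the profinite topology of $\pi_1(L)$, so it is separable.
By Scott's criterion~\cite{Sc78}, the core embeds in an intermediate finite cover of $L$.
This cover contains an embedded torus with a basic loop.
It is therefore non-orientable, and Theorem~\ref{Main} applies.

(2) The condition is sufficient by Theorem~\ref{Main}.
Conversely, the proof of Theorem~\ref{Converse} gives a basic element in a subgroup $\Z^2$ carried by a Seifert piece or by a component $S$ of $\cS$.
A basic loop reverses orientation, so the first case does not occur.
Suppose that $S$ is a Klein bottle, with $\pi_1(S)=\langle x,y\mid xyx^{-1}=y^{-1}\rangle$.
Then $\mu(y)=0$, and every subgroup $\Z^2$ lies in $\langle x^2,y\rangle$, on which $\mu$ is even.
Hence $S$ is a torus.

(3) The cases of $\HH^3$ and $\mathrm{Sol}$ follow from Theorem~\ref{Converse} and its proof.

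There are four non-orientable closed flat $3$-manifolds.
Two of them are Klein bottle bundles with $b_1=1$.
They have no admissible class, since every integral class vanishes on the fiber while $w_1$ does not.
The other two are the mapping tori of the orientation-reversing linear involutions of $T^2$.
For these, apply Theorem~\ref{Main} to the torus swept out by a fixed circle, taking both classes equal to the class of the projection to the circle.

Let $L$ be modelled on $\HH^2\times\R$.
Every subgroup $\Z^2$ contains a non-trivial power of the regular fiber.
A basic element of such a subgroup therefore preserves the orientation of the fiber, and so reverses that of $B$.
This proves necessity.

For sufficiency, let $|B|$ be the surface underlying $B$, whose boundary consists of the mirrors.
It is enough to find a simple closed curve $c\subset|B|$ that is primitive in $H_1(|B|;\Z)/\mathrm{Tors}$ and whose preimage is a one-sided torus.
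A lift of $c$ to this torus is then primitive in $H_1(L;\Z)/\mathrm{Tors}$, and the last paragraph of the proof of Theorem~\ref{Main} applies.

Suppose that the fibers can be oriented coherently.
If $|B|$ is non-orientable, write it as a sphere with crosscaps and holes, and let $c$ be the core of a crosscap, avoiding the cone points.
It is primitive because $|B|\neq\R P^2$.
If $|B|$ is orientable, it has at least two boundary circles, and we let $c$ be one of them.

Suppose that the fibers cannot be oriented coherently.
Then every fiber has finite order in homology.
A fiber over a mirror reverses orientation, so there are no mirrors.
Thus $|B|$ is closed and non-orientable, and $\mu$ is pulled back from $|B|$.
The class $w_1(L)$ is the pull-back of $w+e$, where $w=w_1(|B|)$ and $e$ records the reversal of the fibers.
Since $w\neq0$ and $w\neq e$, there is a simple closed curve $c$ avoiding the cone points with $w(c)=1$ and $e(c)=0$.
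Its preimage is a one-sided torus.
The number $\mu(c)$ is odd, so $c$ has infinite order in homology.
The complement of $c$ is then non-orientable.
Hence $c$ is the core of one of at least two crosscaps, and it is primitive.
\end{proof}

\end{document}
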